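# Linear Functional Testing in Sparse Regression with Unknown Design: Exact Separation Rates and a Logarithmic Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine separation rates, including their logarithmic factors, for testing $H_0:\xi^\top\beta=t_0$ in Gaussian regression with unknown design covariance. Size is controlled over $k_u$-sparse vectors, and power is required against $k$-sparse vectors. The bounds of Xie and Huang can differ by a logarithmic factor when $k_u\lesssim\sqrt n/\log p$, and by a power of $n$ for larger $k_u$.

In the first regime we find the rate up to constants for every $\xi$. In the second we show that the rate depends on $k$. Under polynomial scaling, our bounds agree up to constants for every $k\le k_u$, unless the ordered entries of $\xi$ drop inside one of two windows, which can be made arbitrarily narrow on the exponent scale. For a loading with $K$ entries of equal size, the contribution of $k$ jumps by a factor of up to $\log p$ when $K$ crosses $\min\{n^2/k,\ k\sqrt n+kn^2/k_u^2\}$. In all remaining cases the rate is determined within a factor $O(\log p)$.

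## 1 Introduction

Suppose that
$$Y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),\tag{1}$$
where the rows of $X\in\mathbb R^{n\times p}$ are independent $\mathcal N(0,\Sigma)$ vectors, independent of $\varepsilon$. The vector $\beta$ is sparse, and $\Sigma$ and $\sigma$ are unknown. Given a loading vector $\xi\ne0$ and a number $t_0$, we test
$$H_0:\ \xi^\top\beta=t_0.\tag{2}$$

Debiased estimators [9, 18] are the standard tool for a single coefficient. Cai and Guo [3] found optimal interval lengths for regular loadings, whose nonzero entries have a common order, when the support is very small or very large. Cai, Cai and Guo [2] introduced the adaptive formulation used here. In it, the test must be valid for all $k_u$-sparse vectors and powerful against $k$-sparse vectors.

Xie and Huang [17] proved upper and lower bounds on the resulting separation distance for arbitrary $\xi$. In the ultra-sparse regime $k_u\lesssim\sqrt n/\log p$, their bounds agree up to a logarithmic factor. In the moderately sparse regime, where $k_u$ is larger, they can be polynomially far apart, and neither involves $k$. This leaves the following question.

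> *What is the separation distance, up to constants, as a function of $\xi$, $k_u$ and $k$?*

### 1.1 Major Contributions

*Exact rates in the moderately sparse regime.* Theorem 1 answers the question under polynomial scaling for all $k\le k_u$, apart from loadings that drop near one of two critical indices. Neither bound of [17] is sharp in general. The power of $\log p$ in the rate changes at a critical loading size, even though the polynomial order of the rate does not.

*Bounds over the whole range.* Theorem 2 needs no polynomial scaling. It gives the rate up to constants for every $\xi$ in the ultra-sparse regime, and in the moderately sparse regime when $k$ is small. Otherwise it gives the rate within a factor $O(\log p)$.

*Computation.* Together with the low-degree bound of [17], these results give evidence of a polynomial statistical–computational gap without any structural assumption on $\Sigma$.

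### 1.2 Related literature

*Linear functionals under sparsity.* Sharp rates in the sequence model are known for flat loadings [6] and general loadings [16]. The closest work is [17]. We use its lower bound $\nu_1$, and we build on its ideas of splitting $\xi$ by magnitude and hiding a signal in a sparse covariance perturbation. Perturbations of this kind also appear in [3].

*Confidence sets and sparsity testing.* Estimating the error of a pilot fit by a U-statistic follows [12, 14]. Fourier statistics and moment matching are used for sparsity testing in [4, 5] and for estimating a null distribution in [11]. The scales $k/\log p$ and $k\log p$ occur in [5] as unmatched bounds for sparsity testing with unknown covariance. In our problem both are attained, and we locate the transition between them.

*Techniques.* Products of independent sample covariances are used in the spirit of [10]. Lemma B.1 is a Gaussian case of the hidden-direction calculation of [7]. Lemma A.1 adapts the classical Richardson iteration.

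### 1.3 Organization of the paper

Section 2 gives the setting and a preview. Section 3 states the results and explains the proofs. Section 4 treats computation, and Section 5 lists what remains open. The proofs are in the Supplement.

### 1.4 Notation

We write
$$s=k_u,\qquad L=\log p,\qquad \rho=sL/\sqrt n,\qquad \delta=sL/n .$$
The norm $\|\cdot\|$ is the Euclidean or operator norm. The vector $v_J$ is $v$ with its entries outside $J$ set to zero. Also $[m]=\{1,\dots,m\}$ and $(m,m']=[m']\setminus[m]$.

After permuting coordinates and changing signs, we assume $\xi_1\ge\xi_2\ge\dots\ge0$, with $\xi_j=0$ for $j>p$. Put $\xi(t)=\xi_{\lceil t\rceil}$ and $H(t)=\|\xi_{[\lceil t\rceil]}\|$. Monotonicity gives
$$\sqrt t\,\xi(t)\le H(t)\quad(t>0),\qquad H(t')\le\sqrt{2t'/t}\,H(t)\quad(1\le t\le t').\tag{3}$$

## 2 Preliminaries and Preview

### 2.1 Problem setup

Fix $M_1>1$, $M_2>0$, and $\alpha,\eta>0$ with $\alpha+\eta<1$. Let
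$$\Theta(k)=\{(\beta,\Sigma,\sigma):\ \|\beta\|_0\le k,\ \ M_1^{-1}I\preceq\Sigma\preceq M_1I,\ \ 0<\sigma\le M_2\}.$$
The adaptive separation distance $\tau_{\rm adap}=\tau_{\rm adap}(s,k;\xi)$ is the infimum of those $\tau$ for which some test has

- size at most $\alpha$ on $\Theta(s)\cap\{\xi^\top\beta=t_0\}$, and
- power at least $1-\eta$ on $\Theta(k)\cap\{|\xi^\top\beta-t_0|\ge\tau\}$.

### 2.2 Sparsity conditions

**Condition 1.** $s\to\infty$, $s\lesssim p^\gamma$ for a fixed $\gamma<1/2$, and $\delta\le c_0$ for a sufficiently small constant $c_0$.

**Condition 2.** For a fixed $\epsilon\in(0,1/2)$, we have $p\le n^{1/\epsilon}$ and $\sqrt n/L\le s\le n^{1-\epsilon}$.

Condition 1 is the setting of [17]. Condition 2 remains true when $\epsilon$ is decreased. Together they give $L\asymp\log n$. All statements are for large $n$. Implied constants depend only on $M_1,M_2,\alpha,\eta$ and the constants in the hypotheses.

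Under Condition 1, Theorem 1 of [17] states that
$$\nu_1\vee\rho H(s)\ \lesssim\ \sqrt n\,\tau_{\rm adap}\ \lesssim\ \min_{0\le m\le p}\big\{(1+\rho)H(m)+\xi_{m+1}s\sqrt L\big\}.\tag{4}$$
Here $\nu_1=\lambda_0s+\big(\sum_{\xi_j\neq 0}\xi_j^2e^{-\lambda_0^2/\xi_j^2}\big)^{1/2}$ for a certain $\lambda_0\ge0$, whose value we do not need.

### 2.3 Informal theorem map

The quantities in the table are defined in Section 3.

| Setting | Order of $\sqrt n\,\tau_{\rm adap}$ | Precision |
|---|---|---|
| $\rho\lesssim1$, all $k$ and $\xi$ | $\nu_0$ | constants |
| $\rho\ge1$, $kL\lesssim\rho^2+s/\rho^2$, all $\xi$ | $\Phi(0)$ | constants |
| Condition 2, all $k$, no drop of $\xi$ near $K_1$ or $K_2$ | $\Psi_\epsilon$ | constants |
| All other cases | between $\Phi(k/L)$ and $\Phi(kL)$ | factor $O(L)$ |

## 3 Adaptive separation distance

Define
$$\nu_0=H(s^2)+s\max_{j>s^2}\xi_j\sqrt{\log(ej/s^2)},\qquad 
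\nu_4=\min_{0\le m\le s^2}\big\{\rho H(m)+\sqrt s\,\|\xi_{(m,s^2]}\|_4\big\},$$
and, for $r\ge0$,
$$\Phi(r)=\nu_0+\nu_4+\rho H\big(s+sr/\rho^2\big).$$
The two critical indices and the intermediate scale are
$$K_1=\min\Big\{\frac{n^2}{k},\ k\sqrt n+\frac{kn^2}{s^2}\Big\},\qquad K_2=k^2+\frac{nk}{s},\qquad r_*=\min\Big\{kL,\ \frac{\sqrt{sk}}{L}\Big\}.$$
Finally, put
$$\Psi_x=\Phi(k/L)+\xi(K_1n^{x})\sqrt{sr_*}+\xi(K_2n^{x})\sqrt{skL}.$$

### 3.1 General upper and lower bounds

**Theorem 1.** Under Conditions 1 and 2, for every $\xi$ and every $1\le k\le s$,
$$\Psi_{\epsilon}\ \lesssim\ \sqrt n\,\tau_{\rm adap}\ \lesssim\ \Psi_{-\epsilon}.$$

**Theorem 2.** Under Condition 1, the following hold for every $\xi$ and every $1\le k\le s$.

(a) If $\rho\lesssim1$, then $\sqrt n\,\tau_{\rm adap}\asymp\nu_0\asymp\nu_1$.

(b) If $\rho\ge1$, then $\Phi(k/L)\lesssim\sqrt n\,\tau_{\rm adap}\lesssim\Phi(kL)$.

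By (3), the two sides of (b) differ by a factor $O(L)$. Hölder's inequality gives $\rho H(s^2/\rho^4)\lesssim\nu_4$ when $s^2/\rho^4\ge1$. Hence both sides have order $\Phi(0)$ when $kL\lesssim\rho^2+s/\rho^2$.

Inequality (3) also gives $\xi(nk/s)\sqrt{sk/L}\le\Phi(k/L)$. Theorem 1 therefore has the following consequence.

**Corollary 1.** Assume Conditions 1 and 2, and suppose that
$$\xi(K_in^{-\epsilon})\lesssim\xi(K_in^{\epsilon})+\xi(nk/s)/L\qquad(i=1,2).$$
Then $\sqrt n\,\tau_{\rm adap}\asymp\Psi_\epsilon$.

The hypothesis is needed for only one $\epsilon$, however small. For example, if $\xi_j\asymp j^{-a}$ for $j\le p$, with $a>0$, and $k\ge n^{1+\epsilon}/s$, then it holds with $\epsilon/2$. The rate is then $\Phi(k/L)/\sqrt n$.

### 3.2 Phase diagram for regular loading vectors

Let $\xi$ have $K\le s^2$ nonzero entries, all of order one, and let $\rho\ge1$. Then $\nu_0\asymp\sqrt K$ and $\nu_4\asymp\rho\sqrt K\wedge\sqrt s\,K^{1/4}$. Theorem 1, applied with $\epsilon/2$, gives the next result.

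**Corollary 2.** For such $\xi$, under Conditions 1 and 2,
$$\tau_{\rm adap}\asymp\min\left\{\frac{sL\sqrt K}{n},\ \sqrt{\frac sn\Big(\sqrt K+\frac{s^2L^2}{n}+r\Big)}\right\},\qquad
r=\begin{cases}k/L,&K\le (K_1\wedge K_2)n^{-\epsilon},\\ r_*,&K_1n^{\epsilon}\le K\le K_2n^{-\epsilon},\\ 0,&K\ge K_2n^{\epsilon}.\end{cases}$$

Apart from the two critical lines, this settles the unresolved region of the phase diagram in [17].

For instance, take $p=n^2$, $s=n^{0.75}$, $k=n^{0.7}$ and $K=n^a$. Then
$$\tau_{\rm adap}\asymp\begin{cases}n^{0.225}/\sqrt{\log n},&0.95<a<1.2,\\ n^{0.225}\sqrt{\log n},&1.2<a<1.4.\end{cases}$$
Here (4) only places the rate between $n^{(a-1)/2}+n^{0.125}\log n$ and $n^{0.25}\sqrt{\log n}$. The example also shows that both sides of Theorem 2(b) are attained for the same $(n,p,s,k)$.

### 3.3 Upper bound via loading decomposition

After a pilot fit, we observe its rescaled error $b$ in the form $b+Wb+\text{noise}$. The matrix $W$ is small between sparse vectors. Large loadings are handled by debiasing, and small loadings by screening and a quadratic statistic.

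In the middle range we estimate $f(b)$, where $f$ is flat at zero and $|x-f(x)|\lesssim L^{-1/2}$. Under the alternative, $\|b-f(b)\|^2\lesssim k/L$. The test has to verify this bound, and the obstacle is the dense vector $Wb$, whose squared norm can be $kL$.

Removing $Wb$ on $K$ coordinates requires a quadratic term and a cross term. We can estimate the first when $K\ll n^2/k$, and the second when $K\ll k\sqrt n$ or $K\ll kn^2/s^2$. This produces $K_1$.

### 3.4 Proof idea of lower bound

A covariance perturbation hides any fixed shift of $\sqrt n\beta$ of norm $c\rho$. A sparse null prior can therefore be centered, and its variance becomes its most visible feature.

By moment matching, a $k$-sparse alternative can imitate a total variance of $k/L$. To imitate $r_*$, it uses $\Sigma$ to turn sparse coefficients into a dense Gaussian vector. A hidden rank-one block does this when $K\gg n^2/k$. A full random block does it when $K\gg k\sqrt n+kn^2/s^2$. That block is visible, so it is placed under both hypotheses, and the null cancels its effect.

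## 4 Computational barriers in the moderately sparse regime

Theorem 2 of [17] shows that, for $\rho\gg1$ and every $k$, polynomials of degree $D\lesssim p$ do not weakly separate the hypotheses at distance $c\,\delta H(\lfloor n/L\wedge s^2/(DL)\rfloor)$. For $D=O(L)$, this matches the efficient upper bound in (4) up to logarithms.

For $k\asymp s$, Theorem 2(b) shows that this barrier is information-theoretic up to logarithms. Now assume Condition 2 and $k\le sn^{-\epsilon}$, and let $\xi$ be regular with
$$n^{\epsilon}\max\{s,\ n^2/s^2,\ nk/s\}\le K\le s^2n^{-\epsilon}.$$
Theorem 2(b) then places $\tau_{\rm adap}$ polynomially below the barrier. Under the low-degree heuristic, the unrestricted model thus has a statistical–computational gap.

## 5 Discussion

We have not determined the rate up to constants in every case. A factor $O(\log p)$ can remain when $\rho\gg1$ and $kL\gg\rho^2+s/\rho^2$, if $\xi$ drops at an index $K_in^{o(1)}$ or Condition 2 fails.

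Our tests use exhaustive search. In the moderately sparse regime they are also tuned to $k$, as the definition of $\tau_{\rm adap}$ permits, although their size control uses only $s$-sparsity. We do not construct a single test that attains Theorem 1 for all $k$.

# Supplement

## A Proof of the upper bounds

Split the sample into a bounded number of equal parts. Each statistic is computed on a fresh part and analyzed conditionally on the earlier parts. We write $n$ for the size of a part, which changes only constants. In this section, "whp" means with probability at least $1-\alpha'$, where $\alpha'>0$ is a fixed number as small as we wish. Constants may depend on $\alpha'$.

### A.1 Auxiliary lemmas

Put $\|v\|_{(d)}=\|v\|+\|v\|_1/\sqrt d$. Sorting the entries into blocks writes $v$ as a sum of $d$-sparse vectors whose norms add up to at most $\|v\|_{(d)}$.

Let $\hat\Sigma$ be the sample covariance of $n'$ rows, and let $V,V'$ be subspaces. Bernstein's inequality and a net argument [15] give, with probability at least $1-2e^{-x}$,
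$$|v^\top(\hat\Sigma-\Sigma)v'|\le C\big(\sqrt{D/n'}+D/n'\big)\|v\|\|v'\|\quad\text{for all }v\in V,\ v'\in V',\tag{A.1}$$
where $D=\dim V+\dim V'+x$.

**Lemma A.1 (approximate inverse).** Let $\mathcal V$ be a given union of at most $2p^s$ subspaces of dimension at most $s$. One can compute from the design a matrix $A$ with $\|A\|\le M_1$ such that, whp,
$$|v^\top(A\Sigma-I)u|\lesssim\sqrt\delta\,\|v\|\,\|u\|_{(s)}\qquad\text{for all }v\in\mathcal V,\ u\in\mathbb R^p.$$

*Proof.* Let $\|P\|_{\mathcal V}$ be the supremum of $|v^\top Pu|$ over unit $v\in\mathcal V$ and unit $s$-sparse $u$. Put $q=1-M_1^{-2}$ and $t_1=\lceil M_1^2\log n\rceil$. For $0\le t<t_1$, compute $\hat\Sigma_t$ from disjoint groups of $\lfloor n/(2(t+1)^2)\rfloor$ rows.

Set $P_0=I$. Let $P_{t+1}$ minimize $\|P-P_t(I-\hat\Sigma_t/M_1)\|_{\mathcal V}$ subject to $\|P\|\le q^{t+1}$. Since $\|I-\Sigma/M_1\|\le q$, the matrix $P_t(I-\Sigma/M_1)$ is feasible. Hence $E_t=P_{t+1}-P_t(I-\Sigma/M_1)$ satisfies
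$$\|E_t\|_{\mathcal V}\le2\|P_t(\hat\Sigma_t-\Sigma)\|_{\mathcal V}.$$
The matrix $P_t$ is independent of $\hat\Sigma_t$. So (A.1) and a union bound give $\mathbb E\|E_t\|_{\mathcal V}\lesssim q^t(t+1)^2\sqrt\delta$.

Take $A=M_1^{-1}\sum_{t<t_1}P_t$. Then $\|A\|\le M_1$, and telescoping gives $A\Sigma-I=\sum_tE_t-P_{t_1}$. Since $\|P_{t_1}\|\le1/n$, we get $\mathbb E\|A\Sigma-I\|_{\mathcal V}\lesssim\sqrt\delta$. Markov's inequality finishes the proof. ∎

*The pilot fit.* With penalty $C\sqrt{L/n}$, the Lasso has squared error at most $Ck'L/n$ whp on $\Theta(k')$, for every $k'\le s$ [1, 13]. Obtain $\hat\beta$ by deleting its entries smaller than $\sqrt{L/n}$ in magnitude. Then $b=\sqrt n(\beta-\hat\beta)$ satisfies, whp,
$$\|b\|_0\le Ck',\qquad\|b\|^2\le Ck'L\qquad\text{on }\Theta(k').\tag{A.2}$$
It remains to estimate $\xi^\top b$.

Apply Lemma A.1 to the $s$-dimensional coordinate subspaces. Put $W=A\Sigma-I$, $w=Wb$ and $\mu=b+w$. Then $\|w\|\lesssim\|b\|$, and whp
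$$|v^\top Wu|\lesssim\sqrt\delta\,\|v\|_{(s)}\|u\|_{(s)},\qquad \|w_S\|\lesssim\sqrt\delta\,\|b\|\lesssim\rho\quad\text{for }|S|\lesssim s.\tag{A.3}$$
On a fresh part, define
$$Z_i=(Y_i-X_i^\top\hat\beta)AX_i,\qquad y=n^{-1/2}\sum_iZ_i.$$
The $Z_i$ are independent with mean $\mu/\sqrt n$. Their covariance $\Lambda$ satisfies $\|\Lambda\|\le C$, and $v^\top Z_i$ has sub-exponential norm at most $C\|v\|$.

**Lemma A.2.** On $\Theta(s)$ the following hold.

(i) One can compute a set $\hat T\supseteq[s^2]$ such that, whp, $\sum_{j\notin\hat T}\xi_j|b_j|\lesssim\nu_0+\rho H(s)$ and $|\{j\in\hat T:|\mu_j|\le1\}|\lesssim s^2$.

(ii) For any given $v$, one can estimate $v^\top b$ with error $\lesssim(1+\rho)\|v\|$ whp.

(iii) For any given diagonal $D$, there is an unbiased estimator of $\mu^\top D\mu$ with variance $\lesssim\sum_jD_{jj}^2(1+\mu_j^2)$.

*Proof.* (i) For $s^2<j\le p$, put $\ell_j=\sqrt{\log(ej/s^2)}\le\sqrt n$. By Bernstein's inequality, there is $C_1\ge1$ with $\mathbb P(|y_j-\mu_j|>C_1\ell_j)\le(s^2/j)^2$. Let
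$$\hat T=[s^2]\cup\{j>s^2:|y_j|>2C_1\ell_j\}.$$
The expected number of $j\in\hat T$ with $|\mu_j|\le1$ is at most $2s^2$. For $j\notin\hat T$ we have $|b_j|\le2C_1\ell_j+|y_j-\mu_j|+|w_j|$. Multiply by $\xi_j$, sum over the support of $b$, and use Markov's inequality and (A.3).

(ii) Apply Lemma A.1 to the span of $v$, and use $v^\top y$ with the resulting matrix. The bias is $O(\rho\|v\|)$ and the variance is $O(\|v\|^2)$.

(iii) Use $(n-1)^{-1}\sum_{i\ne i'}Z_i^\top DZ_{i'}$. Its variance is $4\mu^\top D\Lambda D\mu+\frac{2n}{n-1}\operatorname{tr}\big((D\Lambda)^2\big)$. ∎

*Checks.* Let $V\ge0$ satisfy $V\le CV_0$ on $\Theta(k)$, and suppose that $\mathbb E(\hat V-V)^2\lesssim V_0(V_0+V)$. For large $C'$, Chebyshev's inequality shows that the check $\hat V\le C'V_0$ passes whp on $\Theta(k)$, and fails whp if $V>2C'V_0$.

Our tests reject when finitely many checks pass and an estimate of $\xi^\top\beta$ differs from $t_0$ by more than $C\Psi/\sqrt n$. To prove $\sqrt n\,\tau_{\rm adap}\lesssim\Psi$, it therefore suffices to estimate $\xi^\top b$ with error $\lesssim\Psi$ on $\Theta(s)$, assuming the checked bounds $V\lesssim V_0$. The analysis of a check may assume the bounds checked before it, since the first violated bound is detected whp.

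For $r\ge0$, let $m(r)$ be the largest $m\le p$ with $\rho H(m)\le\Phi(r)$. It is at least $p\wedge(s+sr/\rho^2)$, and at least the minimizer in $\nu_4$. By (3),
$$\xi_{m(r)+1}\sqrt{s(r+\rho^2)}\le\Phi(r).\tag{A.4}$$

**Lemma A.3.** Let $\rho\ge1$, $m=m(r)$ and $m'\ge m$. After one check, $\sum_{j\notin(m,m']}\xi_jb_j$ can be estimated with error $\lesssim\Psi:=\Phi(r)+\xi_{m'+1}\sqrt{skL}$.

*Proof.* Use Lemma A.2(i) outside $\hat T$, and Lemma A.2(ii) on $\hat T\cap[m]$. For $J=\hat T\setminus[m']$, let $V=s\sum_{j\in J}\xi_j^2\mu_j^2$. On $\Theta(k)$ we have $V\lesssim\Psi^2$. Treating the indices with $|\mu_j|>1$ separately, Lemma A.2(iii) gives an estimator of $V$ with variance
$$\lesssim s^2\|\xi_{(m,s^2]}\|_4^4+s^4\xi_{s^2}^4+s\xi_s^2V\lesssim\Psi^2(\Psi^2+V).$$
So we may check $V\lesssim\Psi^2$. Cauchy–Schwarz on the support of $b$ then gives $\sum_{j\in J}\xi_j|b_j|\lesssim\sqrt V+\rho H(s)\lesssim\Psi$. ∎

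**Lemma A.4.** Suppose $\omega^2\|\mu\|^2\le n/4$, and let $G_j(\omega)=\prod_{i\le n}(1+\mathrm i\omega Z_{ij}/\sqrt n)$. Then
$$\sum_j|\mathbb EG_j-e^{\mathrm i\omega\mu_j}|\lesssim\frac{\omega^2\|\mu\|^2}{n},\qquad \|\operatorname{Cov}(G)\|\le2e^{\omega^2\|\Lambda\|}.$$

*Proof.* With $a_j=1+\mathrm i\omega\mu_j/n$, we have $\mathbb EG_j=a_j^n=\exp\{\mathrm i\omega\mu_j+O(\omega^2\mu_j^2/n)\}$. This gives the first bound. Next,
$$\operatorname{Cov}(G_j,G_l)=(a_j\bar a_l+\omega^2\Lambda_{jl}/n)^n-(a_j\bar a_l)^n=\sum_{d=1}^n\binom nd\Big(\frac{\omega^2}n\Big)^da_j^{n-d}\,\Lambda_{jl}^d\,\bar a_l^{\,n-d}.$$
The matrix $(\Lambda_{jl}^d)$ is a principal submatrix of $\Lambda^{\otimes d}$, so its norm is at most $\|\Lambda\|^d$. Also $|a_j|^{2n}\le2$. Summing over $d$ gives the second bound. ∎

### A.2 Proof of the upper bound in Theorem 2

If $\rho\lesssim1$, then (A.3) shows that fewer than $s$ entries of $w$ exceed one in magnitude. Hence $|\hat T|\lesssim s^2$ and $\|\xi_{\hat T}\|\lesssim H(s^2)$. Lemma A.2(i) and (ii) give an estimator of $\xi^\top b$ with error $\lesssim\nu_0$.

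If $\rho\ge1$, apply Lemma A.3 with $r=kL$ and $m'=m$, and use (A.4). ∎

### A.3 Proof of the upper bound in Theorem 1

Put
$$m=m(k/L),\qquad K'=\lfloor K_2n^{-\epsilon}\rfloor,\qquad K=K'\wedge\lfloor K_1n^{-\epsilon}\rfloor.$$
Lemma A.3 with $m'=m\vee K'$ handles all coordinates outside $(m,K']$. We may thus assume $K'>m\ge nk/(sL^3)$. This forces $k\ge n/s$, so
$$1\le K\le K'\le2k^2n^{-\epsilon}.\tag{A.5}$$
Step 2 below modifies the pilot fit while preserving (A.2). Lemma A.3 is applied after that modification.

*Step 1: Approximate a Gram matrix.* Let $\Gamma$ be $W$ with all rows outside $[K]$ set to zero. Let $\hat\Gamma_1,\hat\Gamma_2$ be its versions based on two independent sample covariances. The Gaussian operator norm bound [15] gives, whp, for all unit $s$-sparse $u$,
$$\|\hat\Gamma_1u\|\le1+Cn^{-1}(\sqrt K+\sqrt n)\|Xu\|\lesssim\sqrt{1+K/n}.$$
Write
$$\hat\Gamma_1^\top\hat\Gamma_2-\Gamma^\top\Gamma=\hat\Gamma_1^\top(\hat\Gamma_2-\Gamma)+(\hat\Gamma_1-\Gamma)^\top\Gamma.$$
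Apply (A.1) to both terms, conditioning on $\hat\Gamma_1$ in the first. For $d\in\{k,s\}$, this matrix is then $O(\chi_d)$ between unit $d$-sparse vectors, where $\chi_d=\sqrt{(K+n)dL}/n$.

Consider the matrices $Q\succeq0$ with $\|Q\|\le C_2$ and $\operatorname{tr}Q\le C_2K$, where $C_2=(M_1^2+1)^2$. Choose the one closest to $\hat\Gamma_1^\top\hat\Gamma_2$, with distance measured by the larger of the two sparse norms divided by their $\chi_d$. Since $\Gamma^\top\Gamma$ is a candidate,
$$|u^\top(Q-\Gamma^\top\Gamma)v|\lesssim\chi_d\|u\|_{(d)}\|v\|_{(d)}\qquad(d=k,s).\tag{A.6}$$
We have $\chi_k\lesssim\sqrt L\,n^{-\epsilon/2}$, because $K\le n^{2-\epsilon}/k$ and $k\le n^{1-\epsilon}$.

Let $B=\{j:Q_{jj}>L^{-4}\}$, so that $|B|\lesssim KL^4$. Let $Q_0$ be $Q$ with the rows and columns in $B$ set to zero. Its columns have norm $O(L^{-2})$. Apply Lemma A.1 to the images of the $s$-sparse vectors under $Q$ and $Q_0$, and call the result $A'$. Write $y'$ for the version of $y$ that uses $A'$.

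*Step 2: Refine the pilot fit.* Let $\mathcal B$ be the set of vectors satisfying (A.2) with $k'=k$. Choose $\hat b\in\mathcal B$ to minimize
$$\max_{u,u'\in\mathcal B}|(u-u')^\top Q_0(y'-\hat b)|.$$
On $\Theta(k)$ the vector $b$ is a candidate. Its criterion is whp
$$\lesssim\sqrt\delta\,kL+k\sqrt L\,\|Q_0(y'-\mathbb Ey')\|_\infty\lesssim k/L,$$
by Lemma A.1 and Bernstein's inequality. Thus $(b-\hat b)^\top Q_0(b-\hat b)\lesssim k/L$.

Replace $\hat\beta$ by $\hat\beta+\hat b/\sqrt n$, and redefine $b,w,\mu$ accordingly. Then (A.2) still holds for $k'\in\{k,s\}$, and (A.6) gives
$$\|\Gamma b_{B^c}\|^2\lesssim k/L\qquad\text{on }\Theta(k).\tag{A.7}$$

*Step 3: Construct the estimator and the checks.* Let $\Omega^2=c\log n$ for a small $c>0$, and put
$$f(x)=x-\frac{8\sin\Omega x-\sin2\Omega x}{6\Omega}.$$
Then
$$|f'|\le C,\qquad |f(x)|\le C\min\{|x|,\ \Omega x^2,\ \Omega^4|x|^5\},\qquad |x-f(x)|\le2|\sin\Omega x|/\Omega.$$
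We apply $f$ entrywise. Let $\hat f=y-\operatorname{Im}\{8G(\Omega)-G(2\Omega)\}/(6\Omega)$ and $\bar f=\mathbb E\hat f$. Lemma A.4 gives
$$\|\bar f-f(\mu)\|_1\le1,\qquad\|\operatorname{Cov}\hat f\|\lesssim n^{\epsilon/10}.$$

Let $S$ consist of the support of $b$ and the indices of the $s$ largest $|w_j|$. On $S$ we have $|f(\mu_j)-f(b_j)|\le C|w_j|$. Outside $S$, (A.3) gives $w_j^2\lesssim\rho^2/s=\delta L$, and so
$$\sum_{j\notin S}|f(w_j)|\lesssim\Omega^4(\rho/\sqrt s)^3sL\lesssim\rho\sqrt s\,\delta L^4\le\rho\sqrt s .$$
Consequently,
$$\|\bar f-f(b)\|_{(s)}\lesssim\rho.\tag{A.8}$$
Put $\varrho=b-f(b)$ and $z=(\mu-\bar f)_{[K]}$. By (A.8),
$$z-\Gamma\bar f_B=\varrho_{[K]}+\Gamma(\varrho_B+b_{B^c})+\text{a vector of norm }O(\rho).\tag{A.9}$$

We check the following three bounds, in this order:
$$V_1=\|\mu_{B\cup[K']}\|^2\lesssim kL,\qquad V_2=\sum_{j\le K'}\sin^4(\Omega\mu_j)\lesssim k,\qquad V_3=\|z-\Gamma\bar f_B\|^2\lesssim k/L+\rho^2.$$
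All three hold on $\Theta(k)$. The first follows from (A.2). For the second,
$$V_2\le\|b\|_0+\Omega^2\|w_S\|^2+C\Omega^4\delta L\|w\|^2\lesssim k.$$
The third follows from (A.7), (A.9) and $\|\varrho\|^2\lesssim k/L$.

By (A.5), Lemma A.2(iii) supplies a valid check for $V_1$. Lemma A.4 supplies one for $V_2$, because $\sin^4$ is a trigonometric polynomial. Step 4 supplies one for $V_3$.

Now assume the three bounds, on $\Theta(s)$. Restrict (A.9) to the support of $b$ and use (A.3). This gives $\|\varrho_{[K]}\|\lesssim\sqrt{k/L}+\rho$. Hölder's inequality on the same support gives
$$\|\varrho_{[K']}\|_1\lesssim\rho\sqrt s+\min\big\{\sqrt{sV_1},\ s^{3/4}V_2^{1/4}/\Omega\big\}\lesssim\rho\sqrt s+\sqrt{sr_*}.$$
Estimate $\sum_{m<j\le K'}\xi_jb_j$ by $\sum_{m<j\le K'}\xi_j\hat f_j$. By (A.8) and these two bounds, the error is whp
$$\lesssim\xi_{m+1}\Big(\sqrt{n^{\epsilon/10}K'}+\rho\sqrt s+\sqrt{sk/L}\Big)+\xi(K_1n^{-\epsilon})\sqrt{sr_*}.$$
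By (A.4) and (A.5), this is $\lesssim\Psi_{-\epsilon}$.

*Step 4: Estimate $V_3$.* Assume $V_1\lesssim kL$. Then
$$\|z\|^2+\|\bar f_B\|^2\lesssim kL,\qquad\|\bar f_B\|_{(s)}\le\|\bar f_B\|_{(k)}\lesssim\sqrt k\,L^{3/2}.\tag{A.10}$$
We estimate each term of
$$V_3=\|z\|^2+\|\Gamma\bar f_B\|^2-2z^\top\Gamma\bar f_B$$
with root mean square error $o(k/L)$.

Let $U,U'$ be independent vectors whose covariances have norm $O(n^{\epsilon/10})$. Suppose that one of them is supported on a fixed set of size $O(KL^4)$. For $\|M\|\le C$, expanding around the means gives
$$\operatorname{Var}(U^\top MU')\lesssim n^{\epsilon/10}\big(\|\mathbb EU\|^2+\|\mathbb EU'\|^2\big)+n^{\epsilon/5}KL^4.\tag{A.11}$$
By (A.5), this is $o(k^2/L^2)$ when both squared means are $O(kL)$.

Let $\hat z=(y-\hat f)_{[K]}$, and let superscripts denote independent copies. Estimate $\|z\|^2$ by $\hat z^{(1)\top}\hat z^{(2)}$. Estimate $\|\Gamma\bar f_B\|^2$ by $\hat f_B^{(1)\top}Q\hat f_B^{(2)}$. By (A.6) and (A.10), its bias is $O(\chi_kkL^3)=o(k/L)$. For the cross term there are two cases.

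*Case 1: $K\le2kn^{(1-\epsilon)/2}$.* Use the unbiased estimator $\hat z^{(1)\top}\hat\Gamma\hat f_B^{(2)}$, with a fresh $\hat\Gamma$. In addition to (A.11), its variance has a term
$$\lesssim n^{-1}\,\mathbb E\|\hat z\|^2\,\mathbb E\|\hat f_B\|^2\lesssim n^{-1}\big(kL+n^{\epsilon/10}KL^4\big)^2=o(k^2/L^2).$$

*Case 2: $K>2kn^{(1-\epsilon)/2}$.* Now (A.5) gives $k>n^{(1+\epsilon)/2}$, hence $K>2n$. The definition of $K_1$ gives $K\le2kn^{2-\epsilon}/s^2$. It follows that
$$\rho+\chi_s\sqrt{sL}\lesssim L\sqrt k\,n^{-\epsilon/2}.$$
Use $y'^\top Q\hat f_B$, with $y'$ and $\hat f$ computed on different fresh parts. Since $\|\mathbb Ey'\|^2\lesssim sL\le n$, its variance is $o(k^2/L^2)$ by (A.11). Its bias is the sum of three differences:

- $(z-\Gamma b)^\top\Gamma\bar f_B$. Here $z-\Gamma b=(b-\bar f)_{[K]}$, and its $(s)$-norm is $\lesssim\sqrt{V_1}+\rho\lesssim\sqrt{kL}$ by (A.3) and (A.8). So this difference is $O(\sqrt\delta\,kL^2)$, by (A.3).
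- $b^\top(\Gamma^\top\Gamma-Q)\bar f_B$. This is $O(\chi_s\sqrt{sL}\sqrt k\,L^{3/2})$, by (A.6).
- $(b-\mathbb Ey')^\top Q\bar f_B$. This is $O(\rho\sqrt k\,L^{3/2})$, by the choice of $A'$.

All three are $o(k/L)$, which completes the proof. ∎

## B Proof of the lower bounds

By scaling $Y$, take $M_2=1$. Suppose that we have a prior on $\Theta(s-1)\cap\{\xi^\top\beta=t\}$ and a prior on $\Theta(k-1)\cap\{|\xi^\top\beta|\le t/2\}$. If their mixtures are at total variation distance less than $1-\alpha-\eta$, then $\tau_{\rm adap}\ge t/2$. Indeed, adding $(t_0-t)/\xi_1$ to $\beta_1$ under both priors amounts to a bijection of the data.

All distances between laws below are in total variation. Conditioning a prior on an event of probability $1-x$ moves its mixture by at most $x$.

### B.1 Auxiliary lemmas

Let $T=[s^2]$ and $B\subseteq(s^2,2s^2]$. Let $g$ be supported on $T\cup B$, and let the matrix $\Gamma$ be supported on $B\times T$. Write $\mathbb Q_{g,\Gamma}$ for the law of $n$ independent observations satisfying
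$$Y_i\sim\mathcal N(0,1),\qquad X_i=gY_i+\Gamma X_i+\mathcal N(0,I_p),$$
and put $\mathbb Q_g=\mathbb Q_{g,0}$.

Choose $N=\lfloor p/5\rfloor$ unit vectors orthogonal to $\xi$, supported on disjoint pairs of coordinates beyond $2s^2$. For $1\le d\le s$, let $h$ be $d^{-1/2}$ times the sum of a uniformly random set of $d$ of them. Put
$$c_\gamma=(1-2\gamma)/2,\qquad\lambda^2=c_\gamma dL/(100n).$$
Given $u$ supported on $T\cup B$ and $\varsigma\in[1/2,1]$, the *planted* model replaces the component of $X_i$ along $h$ by
$$h^\top X_i=\lambda Y_i+(\varsigma/\lambda)\,u^\top X_i+\mathcal N(0,\varsigma).$$
Reading off the joint precision matrix shows that this is model (1) with
$$\sigma^{-2}=1+\|g\|^2+\lambda^2/\varsigma,\qquad\beta=\sigma^2\big(g-\Gamma^\top g-u+\lambda h/\varsigma\big).\tag{B.1}$$
For the unplanted model, omit the terms with $u$ and $\lambda$. The spectral constraint on $\Sigma$ holds whenever $\|g\|$, $\|\Gamma\|$, $\lambda$, $\|u\|/\lambda$ and $1-\varsigma$ are below a small constant.

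Let $\mathsf X$ denote the first $K$ columns of $X$, where $n\le K\le s^2$, and suppose $\|g\|\le1$. Then $\mathsf X$ is a standard Gaussian matrix plus $Yg_{[K]}^\top$, and the second term changes $\mathsf X\mathsf X^\top$ by $O(n)$. So, with probability $1-o(1)$,
$$\|\mathsf X\mathsf X^\top/K-I_n\|\lesssim\sqrt{n/K}.\tag{B.2}$$

**Lemma B.1 (hidden direction).** Let $(g,\Gamma,u)$ be random and independent of $h$. Suppose that, given $Y$ and the columns in $T\cup B$, the vector $Xh$ in the planted mixture is $\mathcal N(\mathfrak m,I+E)$. Suppose also that, with probability $1-o(1)$,
$$\|\mathfrak m\|\le6\lambda\sqrt n,\qquad\|E\|\le1/2,\qquad\|E\|_F^2\le n\lambda^2.$$
Then the planted and unplanted mixtures are at distance $o(1)$.

*Proof.* The conditioning variables have the same law in both mixtures, so we work conditionally. Let $\mathcal L$ be the density of $\mathcal N(\mathfrak m,I+E)$ relative to $\mathcal N(0,I)$. Let $h'$ be an independent copy of $h$, and put $x=h^\top h'\in[0,1]$.

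Under the unplanted law, $Xh$ and $Xh'$ can be written as a common part $\sqrt x\,\zeta$, with $\zeta$ standard normal, plus independent noises. The conditional mean of $\mathcal L(Xh)$ given $\zeta$ is the relative density of $\mathcal N(\sqrt x\,\mathfrak m,I+xE)$. Hence
$$\mathbb E\,\mathcal L(Xh)\mathcal L(Xh')=\det(I-x^2E^2)^{-1/2}e^{x\mathfrak m^\top(I-xE)^{-1}\mathfrak m}\le e^{x(\|E\|_F^2+2\|\mathfrak m\|^2)}\le p^{c_\gamma dx}.$$
The overlap $dx$ is hypergeometric. Comparison with the binomial law [8] gives $1+\chi^2\le\exp(d^2p^{c_\gamma}/N)=1+o(1)$. ∎

In the next lemma, either $B=\emptyset$ and $\Gamma=0$, or we use a *random block*. The latter means that $|B|=K\in[n^{1+\epsilon},s^2]$ and $\Gamma$ has independent $\mathcal N(0,c_2/K)$ entries on $B\times[K]$. Here $c_2$ is a small constant, and $\|\Gamma\|\le3\sqrt{c_2}$ with probability $1-o(1)$. We write $\mathcal G=c_2\mathsf X\mathsf X^\top/K$.

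**Lemma B.2 (null prior).** Let $\rho\ge1$, and let $c_1>0$ be a small constant. Let $m\ge0$ be supported on $T$ with $\|m\|\le c_1\rho$, and put $t_*=\xi^\top m+c_1\rho H(s)$. Let $\mu$ be supported on $T\cup B$ and satisfy
$$\|\mu+m\|_0\le\frac s2,\qquad\|\mu\|^2\le s,\qquad|\xi^\top\mu_T|+|\xi^\top\mu_B|\le\frac{c_1H(s)}2,\qquad\|\mu_B\|^2\le\frac{s^2|B|}{n^2}.\tag{B.3}$$
Then, uniformly in $\mu$, the law $\mathbb E_\Gamma\mathbb Q_{\mu/(2\sqrt n),\Gamma}$ is within $o(1)$ of a mixture over $\Theta(s-1)\cap\{\xi^\top\beta=t_*/(2\sqrt n)\}$.

*Proof.* Take $d=\lfloor s/8\rfloor$, so that $\lambda^2\asymp\delta$. Put
$$g=\frac{\mu}{2\sqrt n},\qquad c'=\frac{c_2}{1+c_2},\qquad\vartheta=\frac{\|g_B\|^2}{\lambda^2}=O(1/L).$$
Let $\varsigma>0$ solve $\varsigma+c'\vartheta\varsigma^2=1$. Plant $u=u_0+u_1$, where
$$u_0=-\frac{m+x\,\xi_{[d]}/H(d)}{2\sqrt n},\qquad u_1=c'g_B-\Gamma^\top g,$$
and the scalar $x$ is chosen below.

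*Validity.* In (B.1) the terms with $\Gamma$ cancel, so $\|\beta\|_0\le s/2+3d\le s-1$. Since $\xi^\top h=0$, the constraint $\xi^\top\beta=t_*/(2\sqrt n)$ reads
$$xH(d)=t_*(\sigma^{-2}-1)+c_1\rho H(s)-\xi^\top\mu_T-(1-c')\xi^\top\mu_B.$$
This defines $x$. Sparsity of $\mu_T+m$ and (B.3) give $t_*\le H(s)(\sqrt s+3c_1\rho)$. Moreover $\sigma^{-2}-1\le\delta$, $\delta\sqrt s=o(\rho)$ and $H(s)\le3H(d)$. Hence $|x|\le8c_1\rho$, and $\|u_0\|\le5c_1\delta\le\lambda^2$ for small $c_1$. With probability $1-o(1)$ we also have $\|u_1\|/\lambda\lesssim\sqrt\vartheta$, so the spectral constraint holds.

*Indistinguishability.* The vector $\lambda Y+(\varsigma/\lambda)Xu_0$ has norm at most $4\lambda\sqrt n$ with probability $1-o(1)$. If $g_B=0$, Lemma B.1 now applies with $E=0$.

Otherwise, put $\omega=X\Gamma^\top g$ and $\omega'=Xg_B-\|g_B\|^2Y$. Given $(Y,\mathsf X)$,
$$\omega\sim\mathcal N(0,\|g_B\|^2\mathcal G),\qquad\omega'=\omega+\mathcal N(0,\|g_B\|^2I).$$
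The components of block $B$ orthogonal to $g_B$ are conditionally independent of this pair. Thus, given $Y$ and all columns in $T\cup B$,
$$\omega\sim\mathcal N(P\omega',\|g_B\|^2P),\qquad P=\mathcal G(I+\mathcal G)^{-1}.$$
By (B.2), $\|P-c'I\|\lesssim\sqrt{n/K}$. The contribution of $u_1$ to $\mathfrak m$ is
$$(\varsigma/\lambda)\big\{(c'I-P)\omega'+c'\|g_B\|^2Y\big\},$$
and $E=\vartheta\varsigma^2(P-c'I)$. Both the squared norm of this contribution and $\|E\|_F^2$ are $\lesssim\vartheta n^2/K+\vartheta^2n\lambda^2$. By (B.3), $\vartheta n^2/K\lesssim s/L$, so both are $o(n\lambda^2)$. Lemma B.1 applies. ∎

Write $\mathcal N_v=\mathcal N(0,v)$, with $\mathcal N_0$ the point mass at zero.

**Lemma B.3 (moment matching).** Let $\Omega\ge1$ and $a\Omega\le2$. Let $F$ be a centered law on $[-3a,3a]$ with variance $v_F$, and let $0\le v\le v_F$. Suppose that $F$ and $\mathcal N_v$ have equal moments of every order below $d\in\{2,4\}$. Put $\mathfrak b=v_Fa^{d-2}\Omega^d$. Then there are centered laws $F',G'$, with variances at most $Cv_F$, such that
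$$\operatorname{TV}(F',F)+G'(\mathbb R\setminus\{0\})\le C\mathfrak b,\qquad\operatorname{TV}(F'*\mathcal N_1,\ G'*\mathcal N_{1+v})\le C\mathfrak b\,e^{-\Omega^2/4}.$$

*Proof.* Fix a smooth even function $\varphi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi$ have Fourier transform $\varphi(\omega/\Omega)e^{v\omega^2/2}$. Since $v\Omega^2\le36$, rescaling gives $\int(1+\Omega^2x^2)|\psi^{(d)}|\le C\Omega^d$.

Put $\Delta=(F-\mathcal N_v)*\psi$. It has zero mass and zero mean. In Taylor's formula for $\psi(x-y)$, the terms of order below $d$ integrate to zero against $F-\mathcal N_v$. Therefore
$$\int(1+\Omega^2x^2)|\Delta|\le C\Omega^d\int|y|^d(1+\Omega^2y^2)\,d(F+\mathcal N_v)(y)\le C\mathfrak b.$$
Let $\Delta_\pm$ be the positive and negative parts of $\Delta$, let $\check\Delta_-(x)=\Delta_-(-x)$, and let $D=\|\Delta\|_1$. Define
$$F'=\frac{F+(\Delta_-+\check\Delta_-)*\mathcal N_v}{1+D},\qquad G'=\frac{\mathcal N_0+\Delta_++\check\Delta_-}{1+D}.$$
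These are centered probability laws. The variance bounds and the first inequality follow from the bound on $\Delta$.

Finally,
$$(1+D)\big(F'*\mathcal N_1-G'*\mathcal N_{1+v}\big)=(F-\mathcal N_v)*R,$$
where $R$ has Fourier transform $e^{-\omega^2/2}(1-\varphi(\omega/\Omega))$. This transform vanishes on $[-\Omega,\Omega]$. The inequality $\|\phi\|_1\le C(\|\hat\phi\|_2+\|\hat\phi'\|_2)$ therefore gives $\|R^{(d)}\|_1\le Ce^{-\Omega^2/4}$. A second use of Taylor's formula proves the second inequality. ∎

### B.2 Proof of the lower bound in Theorem 2

*Step 1: The term $\nu_0$.* We show that $\nu_0\lesssim\nu_1$. Write $\nu_1=\lambda_0s+S$. Separating the entries above and below $\lambda_0$ gives $H(s^2)^2\le eS^2+s^2\lambda_0^2$.

For $j>s^2$ with $\xi_j>0$, put $x=ej/s^2$. If $\lambda_0^2\ge\frac12\xi_j^2\log x$, then $s\xi_j\sqrt{\log x}\le\sqrt2\,\lambda_0s$. Otherwise,
$$S^2\ge j\xi_j^2x^{-1/2}\ge e^{-1}s^2\xi_j^2\log x.$$
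So (4) gives $\sqrt n\,\tau_{\rm adap}\gtrsim\nu_1\gtrsim\nu_0$. Together with Section A.2, this proves part (a). From now on $\rho\ge1$.

*Step 2: A common family of priors.* Let $a_j,q_j\in[0,1]$, $j\in T$, satisfy
$$\sum_jq_j\le s,\qquad\sum_ja_j^2q_j^2\le\rho^2.\tag{B.4}$$
Let $\kappa>0$ be a small constant, chosen last. Constants $C$ do not depend on it.

Let $\theta_j$ equal $a_j$ with probability $\kappa q_j\pi_j$, equal $-2a_j$ with probability $\kappa q_j(1-\pi_j)$, and vanish otherwise. Its third central moment is nonpositive at $\pi_j=8/9$ and nonnegative at $\pi_j=1$. Choose $\pi_j\in[8/9,1]$ to make it zero. Then
$$m_j:=\mathbb E\theta_j\in[\tfrac23\kappa a_jq_j,\ \kappa a_jq_j].$$
Let $F_j$ be the law of $\theta_j-m_j$. Its variance is at most $4\kappa a_j^2q_j$.

We will use random vectors $\mu,\mu'$ on $T$, each with independent centered entries, such that
$$\operatorname{TV}(\operatorname{law}\mu_j,F_j)+\mathbb E\mu_j^2+\mathbb E\mu_j'^2\le C\kappa q_j,\qquad\mathbb E\|\mu'\|_0\le C\kappa k.\tag{B.5}$$
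Note that $\sum_jq_j\xi_j^2\le H(s)^2$. By Markov's inequality, each of
$$\frac{\|\mu+m\|_0}s,\qquad\frac{\|\mu'\|_0}k,\qquad\frac{\|\mu\|^2+\|\mu'\|^2}s,\qquad\frac{|\xi^\top\mu|+|\xi^\top\mu'|}{H(s)}$$
is below any prescribed positive constant with probability $1-C\kappa$. On that event Lemma B.2 applies to $\mu$, and $\mathbb Q_{\mu'/(2\sqrt n)}$ is an admissible alternative for $t=t_*/(2\sqrt n)$.

For any two priors on the mean vector and a standard normal vector $\zeta$,
$$\operatorname{TV}\big(\mathbb E\,\mathbb Q_{\mu/(2\sqrt n)},\ \mathbb E\,\mathbb Q_{\mu'/(2\sqrt n)}\big)\le\operatorname{TV}(\mu+\zeta,\ \mu'+\zeta)+o(1).\tag{B.6}$$
Indeed, given $Y$, the statistic $X^\top Y/\|Y\|\sim\mathcal N(\|Y\|g,I)$ is sufficient for $g$. When $\|Y\|\le2\sqrt n$, it can be generated from $\mu+\zeta$ by shrinking and adding independent noise.

Consequently, if the right side of (B.6) is at most $C\kappa+o(1)$, then
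$$\sqrt n\,\tau_{\rm adap}\gtrsim\sum_j\xi_ja_jq_j+\rho H(s).\tag{B.7}$$

*Step 3: The term $\nu_4$.* For $j\in T$, let
$$z_j=\min\{\rho^2\xi_j/\nu,\ s^2\xi_j^3/\nu^3\},$$
where $\nu>0$ is chosen by continuity so that $\xi^\top z=\nu$. The first expression is the minimum on an initial segment $[m_0]$. Hence $\rho H(m_0)\le\nu$ and $\sqrt s\|\xi_{(m_0,s^2]}\|_4\le\nu$, so $\nu_4\le2\nu$. Also
$$\|z\|^2\le\rho^2\,\xi^\top z/\nu=\rho^2,\qquad\sum_jz_j^{4/3}\le s^{2/3}\,\xi^\top z/\nu=s^{2/3}.$$

Take $q_j=s^{1/3}z_j^{4/3}$ and $a_j=(sz_j)^{-1/3}$, so that $a_jq_j=z_j$. Reset both to zero if $q_j>1$ or $z_j<1/s$. At most $s$ indices are of the first kind, so the resets lower $\sum_j\xi_ja_jq_j$ by at most $\rho H(s)+H(s^2)$. Condition (B.4) holds, and $\sum_jq_j^2a_j^4\le1$.

Let $\mu_j\sim F_j$ and $\mu'=0$. For an independent copy $\tilde\mu$, the products $\mu_j\tilde\mu_j$ are bounded and centered. Hence
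$$1+\chi^2(\mu+\zeta\,\|\,\zeta)=\prod_j\mathbb Ee^{\mu_j\tilde\mu_j}\le\exp\Big(C\kappa^2\sum_jq_j^2a_j^4\Big)\le e^{C\kappa^2}.$$
Now (B.7) and Step 1 give $\sqrt n\,\tau_{\rm adap}\gtrsim\nu_4+\rho H(s)$.

*Step 4: The term involving $k/L$.* Let $t_1=\lfloor sk/(L\rho^2)\rfloor\le s^2$. By (3), it suffices to prove the lower bound $\rho H(t_1)$ when $t_1>s$.

For $j\le t_1$, take $a_j=a=\sqrt{k/(sL)}$ and $q_j=\rho\xi_j/(aH(t_1))$. Take $q_j=0$ for the other $j$. Cauchy–Schwarz gives (B.4), and $\sum_j\xi_jaq_j=\rho H(t_1)$. Resetting the $q_j>1$ to zero loses at most $\rho H(s)$.

Apply Lemma B.3 to each $F_j$, with $v=0$, $d=2$ and $\Omega^2=4L$. Then $\mathfrak b_j\le C\kappa q_jk/s$. The vectors with entries $\mu_j\sim F_j'$ and $\mu_j'\sim G_j'$ satisfy (B.5). The right side of (B.6) is at most $Ck/p+o(1)=o(1)$. Thus (B.7) completes the proof. ∎

### B.3 Proof of the lower bound in Theorem 1

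Theorem 2 supplies the term $\Phi(k/L)$.

*Step 1: The term involving $K_2$.* Let $K=\lceil K_2n^\epsilon\rceil$. If $K\le s^2$, then
$$\nu_4\gtrsim\xi_K\big(\rho\sqrt K\wedge\sqrt s\,K^{1/4}\big)\ge\xi_K\sqrt{skL}.$$
If $K>s^2$, then $\nu_0\ge s\xi_K\sqrt{\log(eK/s^2)}\gtrsim\xi_K\sqrt{skL}$. The last inequality is clear when $kL\le s$, and otherwise $K/s^2\ge n^\epsilon/L^2$.

*Step 2: Reduction to a dense Gaussian vector.* Now let $K=\lceil K_1n^\epsilon\rceil$. Since $r_*\le kL\wedge s$, the term $\xi_K\sqrt{sr_*}$ is already covered unless $K_1\le K_2$ and $K\le s^2$. Assume both. Then one of the following holds:

1. $K\ge n^{2+\epsilon}/k$, and hence $k\to\infty$.
2. $K\ge n^\epsilon(k\sqrt n+kn^2/s^2)$ and $k\ge\sqrt n$.

In both cases $K\ge n^{1+\epsilon}$.

For $j\le K$, take $q_j=s/K$ and $a_j^2=c_3r_*/s$, where $c_3$ is a small constant. Take $q_j=0$ for $j>K$. Then (B.4) holds and $\sum_j\xi_ja_jq_j\gtrsim\xi_K\sqrt{sr_*}$.

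Let $v$ be the common variance of the $F_j$, $j\le K$, so that $Kv\le4\kappa c_3r_*$. Apply Lemma B.3 with this $v$, $d=4$ and $\Omega^2=4L$. Since $r_*\le\sqrt{sk}/L$, we get $\mathfrak b\le C\kappa k/K$. The resulting $\mu$ and $\mu'$ satisfy (B.5), and $\mathbb E\|\mu'\|^2\le C\kappa r_*$. By (B.6),
$$\operatorname{TV}\big(\mathbb E\,\mathbb Q_{\mu/(2\sqrt n)},\ \mathbb E\,\mathbb Q_{(\mu'+G)/(2\sqrt n)}\big)=o(1),\qquad G\sim\mathcal N(0,vI_K),\tag{B.8}$$
with $G$ independent of $\mu'$. It remains to produce $G$ from a sparse alternative.

Put $\bar Y=Y/(2\sqrt n)$ and $\mathsf X_0=\mathsf X-\bar Y\mu'^\top$. In the second mixture of (B.8), given $(\mu',Y,\mathsf X)$,
$$G\sim\mathcal N\big(\pi v\,\mathsf X_0^\top\bar Y,\ \pi vI_K\big),\qquad\pi=(1+v\|\bar Y\|^2)^{-1}.\tag{B.9}$$

*Step 3: Case 1, a hidden rank-one block.* Take $d=\lfloor k/8\rfloor$ and $\vartheta=Kv/(4n\lambda^2)\le C\kappa$. Let $\varsigma>0$ solve $\varsigma+\vartheta\varsigma^2=1$. Use the planted model with
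$$\Gamma=0,\qquad g=\frac{\mu'+G}{2\sqrt n},\qquad u=\frac G{2\sqrt n}.$$
By (B.1), $\beta=\sigma^2\{\mu'/(2\sqrt n)+\lambda h/\varsigma\}$. Also $\|u\|^2/\lambda^2\le2\vartheta$ with probability $1-o(1)$. So this parameter is an admissible alternative with probability $1-C\kappa-o(1)$.

Condition on $\mu'$. By (B.9), the conditional law of $Xh$ is Gaussian, with
$$\mathfrak m=\lambda\big(I+\varsigma\pi\vartheta\,\mathsf X\mathsf X_0^\top/K\big)Y,\qquad E=\vartheta\varsigma^2\big(\pi\,\mathsf X\mathsf X^\top/K-I\big).$$
We have $1-\pi\lesssim n/K$, and (B.2) applies to both $\mathsf X$ and $\mathsf X_0$. Hence, with probability $1-o(1)$,
$$\|\mathfrak m\|\le6\lambda\sqrt n,\qquad\|E\|=o(1),\qquad\|E\|_F^2\lesssim n^2/K=o(k).$$
By Lemma B.1, the planted mixture is within $C\kappa+o(1)$ of the second mixture in (B.8). Lemma B.2 applies to the first mixture. This gives (B.7).

*Step 4: Case 2, a random block.* Let $(B,\Gamma)$ be a random block of size $K$. Let $b_j$, $j\in B$, be independent. Each equals $\pm\sqrt\ell$ with probability $\kappa k/(2K)$ for each sign, and vanishes otherwise. Here $\ell=Kv/(c_2\kappa k)$. For small $c_3$,
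$$c_2\,\mathbb E\|b\|^2/K=v,\qquad\mathbb E\|b\|^2\le C\kappa r_*,\qquad\ell\le\tfrac\epsilon2\log n.$$
Since $\xi_j^2\le H(s)^2/s$ on $B$, the Markov bounds following (B.5) hold for $b$ as they do for $\mu'$.

*The null.* Take $g=\{\mu+(1+c_2)b\}/(2\sqrt n)$. Because $s^2K/n^2\ge kn^\epsilon$, condition (B.3) holds for $\mu+(1+c_2)b$ with probability $1-C\kappa$. By Lemma B.2, the law $\mathbb E\,\mathbb Q_{g,\Gamma}$ is within $C\kappa+o(1)$ of a null mixture. Put $\mathcal K=I+\mathcal G$. Under this law, given $(Y,\mathsf X)$, the columns in $B$ are independent copies of
$$(1+c_2)b_j\bar Y+\mathcal N(0,\mathcal K).\tag{B.10}$$

*The alternative.* Use $\mathbb Q_{g,\Gamma}$ with $g=(\mu'+b+\Gamma^\top b)/(2\sqrt n)$. By (B.1), $\beta=\sigma^2(\mu'+b)/(2\sqrt n)$. This parameter is admissible with probability $1-C\kappa-o(1)$.

Condition on $(\mu',b)$ with $\|\mu'\|^2+\|b\|^2\le kL$, an event of probability $1-C\kappa$. Then $G=\Gamma^\top b$ is $\mathcal N(0,\tilde vI_K)$, where $\tilde v=c_2\|b\|^2/K$. So (B.9) holds with $\tilde v$ in place of $v$.

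Given also $(Y,\mathsf X)$, the components of block $B$ orthogonal to $b$ are independent $\mathcal N(0,\mathcal K)$. The remaining component is
$$\frac{Xb}{\|b\|}\sim\mathcal N\Big(\|b\|\big(I+\pi c_2\mathsf X\mathsf X_0^\top/K\big)\bar Y,\ \ I+\pi\mathcal G\Big).$$
Compare this with $\mathcal N(\|b\|\mathcal K\bar Y,\mathcal K)$. With probability $1-o(1)$, we have $1-\pi\lesssim kL/K$ and $\|\mathsf X\mu'\|\lesssim\sqrt{nkL}$. So the means differ in Euclidean norm, and the covariances in Frobenius norm, by
$$O(kL\sqrt n/K)=o(1).$$
Since $\mathcal K\succeq I$, making this replacement costs $o(1)$.

Next, replace $\tilde v$ by $v$ in the law of $\mathsf X$. This costs at most $C\sqrt K\,\mathbb E|\tilde v-v|\lesssim\ell\sqrt{k/K}=o(1)$. After both replacements, $(Y,\mathsf X)$ is independent of $b$ and follows the second mixture in (B.8). Given $(Y,\mathsf X)$, the columns in $B$ are independent copies of
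$$b_j\mathcal K\bar Y+\mathcal N(0,\mathcal K).\tag{B.11}$$

*The comparison.* By (B.8), it remains to compare (B.10) and (B.11). After whitening, they are the laws of $b_jd_i+\zeta$, where
$$d_0=(1+c_2)\mathcal K^{-1/2}\bar Y,\qquad d_1=\mathcal K^{1/2}\bar Y.$$
With probability $1-o(1)$, (B.2) gives $\|d_i\|\le1$ and $\|d_0-d_1\|^2\lesssim n/K$.

Both laws have density at least $1/2$ relative to the standard normal law. Differentiation shows that $a\mapsto e^{a^\top\zeta-\|a\|^2/2}$ is $e^{\ell}$-Lipschitz into $L^2$ on the ball $\|a\|^2\le\ell$. The $\chi^2$-divergence for one column is therefore at most
$$2(\kappa k/K)^2\,\ell e^{2\ell}\,\|d_0-d_1\|^2.$$
The sum over the $K$ columns is
$$\lesssim\ell\,n^{1+\epsilon}k^2/K^2\le\ell\,n^{-\epsilon}=o(1).$$
So the two product laws are at distance $o(1)$. The null and alternative mixtures are thus within $C\kappa+o(1)$, and (B.7) follows.

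In both cases $\sqrt n\,\tau_{\rm adap}\gtrsim\xi(K_1n^\epsilon)\sqrt{sr_*}$, which completes the proof of Theorem 1. ∎
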